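# When does the Babuška paradox occur? An exact criterion, two-sided eigenvalue estimates, and all periodic limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study elliptic operators of order $2m$ with form domain $H^m\cap H^k_0$, $1\le k<m$, under uniformly Lipschitz perturbations of a smooth domain. We prove that the spectrum is stable if and only if the boundaries converge in $H^{m-k+1/2}$ after modification on sets of vanishing $H^{m-k-1/2}$-capacity. The same geometric quantity bounds the eigenvalue error from above and from below. We also solve the periodic boundary homogenization problem of Ferraresso and Lamberti for all $m$, $k$ and all amplitude exponents. There are exactly $m-k$ critical exponents, and we compute the strange term at each.

## 1. Introduction and results

Throughout, $N\ge2$, $1\le k<m$, and
$$n=N-1,\qquad r=m-k,\qquad s=r+\tfrac12,\qquad x=(y,t)\in\mathbb R^n\times\mathbb R .$$
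For a bounded Lipschitz open set $\Omega\subset\mathbb R^N$ put
$$V(\Omega)=H^m(\Omega)\cap H^k_0(\Omega),\qquad Q_\Omega(u)=\int_\Omega\Big(\sum_{|\beta|=|\beta'|=m}A_{\beta\beta'}\,\partial^\beta u\,\partial^{\beta'}u+u^2\Big).$$
The matrix $(A_{\beta\beta'})$ is real, symmetric, bounded, measurable and uniformly positive definite on $\mathbb R^N$. Let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ be the eigenvalues of the operator defined by $Q_\Omega$ on $V(\Omega)$. Let $R_\Omega$ be its inverse, regarded as an operator on $L^2(\mathbb R^N)$ by restriction and extension by zero. The case $m=2$, $k=1$ is the hinged plate.

Babuška [B] found that hinged polygonal plates approximating a disc do not converge to the hinged disc. Ferraresso and Lamberti [FL] ask which paradoxes of this kind occur in higher order, and which natural assumptions prevent them.

### Previous results

* Maz'ya and Nazarov [MN] analysed polygonal and indented polygonal approximations of plates. See [FL2] for a recent account.
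* The best general stability result I know is a sufficient condition, due to Arrieta and Lamberti [AL] for $k=1$ and to [FL] in general. It requires the boundary graphs to satisfy
$$\|D^j(g_\varepsilon-g)\|_\infty=o(\kappa_\varepsilon^{\,s-j})\quad(0\le j\le m)\qquad\text{for some }\kappa_\varepsilon\to0. \tag{1.1}$$
* For the boundaries $t=\varepsilon^\alpha b(y/\varepsilon)$, the limit was known for every $\alpha$ only when $k=m-1$ [AL, AFL, FL]. The general case is described in [FL] as "almost prohibitive". Ferraresso [F] treated $m=3$, $k=1$ and left $1<\alpha\le3/2$ open.
* For Dirichlet and Neumann conditions, Burenkov and Lamberti [BL] bound the eigenvalue error by the measure of the symmetric difference. The paradox shows that no such bound holds for intermediate conditions.

The necessary and sufficient conditions of Bartels and Tscherner [BT] address a different question: how to relax the boundary condition on a simplicial mesh.

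### The criterion

Let $\Omega$ be a bounded domain of class $C^m$. Fix finitely many cylinders $U_j=B_j\times I_j$, each a ball times an open interval in its own orthonormal coordinates, such that
$$\Omega\cap U_j=\{x\in U_j:t<g_j(y)\},\qquad g_j\in C^m(\overline{B_j};I_j).$$
Fix $\chi_j\in C_c^\infty(B_j)$, equal to $1$ on balls $B_j'$ such that the sets $U_j'=B_j'\times I_j$ cover $\partial\Omega$. Fix $L>0$. Finally fix $\delta_0>0$ so small that the $U_j'$ cover the closed $\delta_0$-neighbourhood of $\partial\Omega$ and that $g_j\pm2\delta_0$ take values in $I_j$.

An open set $\Omega'$ is **admissible** if $\Omega'\triangle\Omega$ lies in that neighbourhood and, for every $j$,
$$\Omega'\cap U_j=\{x\in U_j:t<g_j'(y)\},\qquad \operatorname{Lip}g_j'\le L,\qquad |g_j'-g_j|\le\delta_0 .$$

Let $\mathcal G_a$ be the Bessel kernel of order $a$. The $H^{s-1}$-capacity of $E\subset\mathbb R^n$ is
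$$\operatorname{cap}E=\inf\{\|\phi\|_{L^2(\mathbb R^n)}^2:\ \phi\ge0,\ \mathcal G_{s-1}*\phi\ge1\text{ on }E\}.$$
Define
$$\mathcal N(f)=\inf\Big\{\|h\|_{H^s(\mathbb R^n)}^2+\operatorname{cap}\{h\ne f\}:\ h\in H^s(\mathbb R^n)\text{ continuous}\Big\},$$
$$\mathcal D(\Omega')=\sum_j\mathcal N\big(\chi_j(g_j'-g_j)\big),\qquad \mu(\Omega')=|\Omega'\triangle\Omega| .$$

**Theorem 1.** Let $\Omega_\varepsilon$ be a sequence of admissible sets with $\mu(\Omega_\varepsilon)\to0$. The following are equivalent.

1. $\mathcal D(\Omega_\varepsilon)\to0$.
2. $R_{\Omega_\varepsilon}\to R_\Omega$ in operator norm.
3. $R_{\Omega_\varepsilon}f\to R_\Omega f$ in $L^2$ for every $f\in L^2(\mathbb R^N)$.
4. $\lambda_i(\Omega_\varepsilon)\to\lambda_i(\Omega)$ for every $i$.

Condition (1.1) gives $\|f_\varepsilon\|_{H^s}^2\le\|f_\varepsilon\|_{H^r}\|f_\varepsilon\|_{H^{r+1}}\to0$ for $f_\varepsilon=\chi(g_\varepsilon-g)$. It is therefore a special case of condition 1.

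**Theorem 2.** Suppose that $\Omega$ and the coefficients are $C^\infty$. There are an integer $i_0$ and positive constants $c,C,C_i$ such that every admissible $\Omega'$ satisfies, with $\mu=\mu(\Omega')$ and $\mathcal D=\mathcal D(\Omega')$,
$$-C_i\,\mu\le\lambda_i(\Omega')-\lambda_i(\Omega)\le C_i(\mu+\mathcal D)\qquad(i\ge1), \tag{1.2}$$
$$\sum_{i\le i_0}\big(\lambda_i(\Omega')-\lambda_i(\Omega)\big)\ge c\,\mathcal D-C\mu . \tag{1.3}$$
In particular,
$$\mu+\max_{i\le i_0}|\lambda_i(\Omega')-\lambda_i(\Omega)|\ \asymp\ \mu+\mathcal D .$$

To my knowledge both theorems are new even for the planar hinged plate. Call a sequence *stable* if it satisfies the conditions of Theorem 1.

**Corollary.** For sequences as in Theorem 1:

* **(a)** Stability does not depend on the coefficients, and it depends on $(m,k)$ only through $r=m-k$. Stability for $r$ implies stability for each smaller $r\ge1$.
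* **(b)** If $N<2r$, stability is equivalent to $\chi_j(g_{j,\varepsilon}-g_j)\to0$ in $H^s$ for all $j$.
* **(c)** No sequence of polyhedra is stable, whatever $\Omega$, $N$, $m$ and $k$ are.

The capacity term cannot be omitted. Consider a single notch $g_\varepsilon-g=\varepsilon\beta(y/\varepsilon)$, with $\beta\not\equiv0$ Lipschitz and compactly supported. Points have zero capacity exactly when $N\ge2r$, so the notch is then stable even if $\beta\notin H^s$. By (b), it is unstable when $N<2r$.

### All periodic limits

Let $\omega\subset\mathbb R^n$ be a bounded Lipschitz domain and let $\alpha>0$. Let $b\ge0$ be smooth, nonconstant and $\mathbb Z^n$-periodic. As in [FL], consider
$$\Omega=\omega\times(-1,0),\qquad\Omega_\varepsilon=\{y\in\omega,\ -1<t<g_\varepsilon(y)\},\qquad g_\varepsilon(y)=\varepsilon^\alpha b(y/\varepsilon),$$
with $Q(u)=\int(|D^mu|^2+u^2)$, where $|D^mu|$ is the Frobenius norm. For periodic $\phi$ put $[\phi]^2=\sum_{\xi\in\mathbb Z^n}|2\pi\xi|^{2s}|\hat\phi(\xi)|^2$. Define
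$$\gamma_{m,k}=\inf\Big\{\int_{-\infty}^0\sum_{l=0}^m\binom ml|\varphi^{(l)}|^2:\ \varphi\in H^m(\mathbb R_-),\ \varphi^{(l)}(0)=0\ (l<k-1),\ \varphi^{(k-1)}(0)=1\Big\},$$
$$K_j=\gamma_{m,k}\,\min\big\{[p(b)]^2:\ p\text{ a polynomial of degree }j\text{ with leading coefficient }1/j!\big\}.$$
We have $K_j>0$, because $1,b,\dots,b^j$ are linearly independent.

**Theorem 3.** For every $\alpha>0$, $R_{\Omega_\varepsilon}$ converges in norm to the inverse of the operator defined by the following form $q_\alpha$. Its domain is
$$V_\alpha=\{u\in V(\Omega):\ \partial_t^{k-1+i}u(\cdot,0)=0\text{ for all }1\le i\le r\text{ with }i\alpha<s\}.$$
If $\alpha=s/j$ with $j\in\{1,\dots,r\}$, then
$$q_\alpha(u)=Q_\Omega(u)+K_j\int_\omega|\partial_t^{k-1+j}u(y,0)|^2\,dy .$$
For every other $\alpha$, $q_\alpha=Q_\Omega$. In particular, all eigenvalues converge to those of $q_\alpha$.

Thus one more normal derivative is clamped each time $\alpha$ decreases through a value $(m-k+\frac12)/j$. For $m=3$, $k=1$, the threshold missing from [F] is $\alpha=5/4$. The strange term there is
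$$\tfrac14\gamma_{3,1}\min_{c\in\mathbb R}[b^2-cb]^2\int_\omega|\partial_t^2u(y,0)|^2dy.$$

**Methods.** Earlier proofs transport functions by a diffeomorphism. We instead perturb the factor $\rho$ in $u=\psi\rho^k$, where $\rho$ is a defining function of $\Omega$. Conversely, we recover the perturbed boundary as the zero set of a Lipschitz truncation of $\partial_t^{k-1}u$.

Truncation by maximal functions is a classical idea; see [AF], and [BHS] for approximation in capacity. The observation that Sobolev regularity of a function constrains the boundary on which it vanishes underlies the examples of Filonov and Costabel [C]. Section 6 uses a Fourier version of the two-scale convergence of Nguetseng and Allaire.

## 2. Tools

Constants never depend on the admissible set $\Omega'$. Admissible sets are uniformly Lipschitz. Hence they have uniformly bounded Stein extension operators [S, Ch. VI], and $Q_{\Omega'}\asymp\|\cdot\|^2_{H^m(\Omega')}$ uniformly. Also $\mu\to0$ forces $g_j'\to g_j$ uniformly. We write $M$ for the Hardy–Littlewood maximal operator and $\langle w\rangle_B$ for the mean of $w$ over $B$.

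We use the following standard facts.

**Gagliardo–Nirenberg inequalities.** On $\mathbb R^N$, and by extension on uniformly Lipschitz domains, if $\|\Phi\|_\infty\le C$ then
$$\int|D^j\Phi|^{2r/j}\le C\|\Phi\|_{H^r}^2\quad(1\le j\le r),\qquad \Big\|\prod_{i}|D^{j_i}\Phi|\Big\|_{L^2}\le C\|\Phi\|_{H^r}\quad\Big(\sum_i j_i\le r\Big). \tag{2.1}$$
Products here and below are nonempty.

**Capacity** [AH, §1.2 and Theorem 3.3.3]. If $2r>N$, nonempty sets have capacity bounded below. If $2r\le N$, smooth truncation of potentials gives, for each $E$ and each $\kappa>\operatorname{cap}E$, a function $\zeta$ with
$$0\le\zeta\le1,\qquad\zeta=1\text{ on }E,\qquad\|\zeta\|_{H^{s-1}}^2\le C\kappa. \tag{2.2}$$
In $\mathbb R^p$, for $0<a<p$, the kernel $\mathcal G_a(x)$ is comparable to $|x|^{a-p}$ for $|x|\le1$, and to $|x|^{(a-p-1)/2}e^{-|x|}$ for $|x|\ge1$. Integrating these bounds in $t$ gives, for $2r\le N$,
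$$\|\mathcal G_r^{\mathbb R^N}(y,\cdot)\|_{L^2(\mathbb R)}\le C\,\mathcal G^{\mathbb R^n}_{s-1}(y). \tag{2.3}$$

### Smoothing at a variable scale

Let $F\subset\mathbb R^N$ be closed and nonempty, and let $d=\operatorname{dist}(\cdot,F)$. Take a regularized distance $\sigma\in C^\infty(F^c)$, with $cd\le\sigma\le d/2$ and $|D^j\sigma|\le C_jd^{1-j}$ [S, Ch. VI].

Let $\pi:\mathbb R^N\to\mathbb R^p$ be either the identity or the map $(y,t)\mapsto y$. Fix a smooth $\eta$ supported in the unit ball of $\mathbb R^p$, with integral $1$ and vanishing moments of orders $1,\dots,m$. For a function $w$ on $\mathbb R^p$ and $x\notin F$, put
$$Sw(x)=\int w(\pi x-\sigma(x)z)\,\eta(z)\,dz,\qquad B_x=B(\pi x,d(x)/2).$$

For polynomials $P$ of degree at most $m$ we have $SP=P\circ\pi$. The $x$-derivatives of order $j$ of the kernel of $S$ are $O(d^{-p-j})$. Therefore
$$|D^j(Sw-P\circ\pi)(x)|\le Cd^{-j}\langle|w-P|\rangle_{B_x}. \tag{2.4}$$
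Choosing $P$ by Poincaré's inequality, we obtain for $l\le m$
$$|D^jSw(x)|\le Cd^{\,l-j}\langle|D^lw|\rangle_{B_x}\qquad(j\ge l), \tag{2.5}$$
$$|D^jSw(x)|\le Cd^{\,l-j}\langle|D^lw-D^lw(\pi x)|\rangle_{B_x}\qquad(j>l). \tag{2.6}$$

**Lemma 4 (truncation).** Let $\|w\|_{H^{r+1}(\mathbb R^N)}$ be sufficiently small. There are a $\frac12$-Lipschitz function $\tilde w$ and a set $E\subset\mathbb R^n$ with
$$\|\tilde w\|_{H^{r+1}}^2+\operatorname{cap}E\le C\|w\|_{H^{r+1}}^2,$$
such that at every point $x=(y,t)$ with $y\notin E$,
$$M(\nabla w)(x)<\infty,\qquad\lim_{\delta\to0}\langle|w-\tilde w(x)|\rangle_{B(x,\delta)}=0 .$$

*Proof.* If $2r>N$, take $\tilde w=w$ and $E=\emptyset$, by Sobolev embedding.

Let $2r\le N$. Put $F=\{M(\nabla w)\le a\}$, where $a>0$ is a constant fixed below. This set is closed. Its complement has bounded measure, so $d\le C$. With $\pi$ the identity, let $e=Sw-w$ on $F^c$ and $e=0$ on $F$.

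Let $P$ be the averaged Taylor polynomial of $w$ of degree $r$ on $B_x$. For $j\le r$ and almost every $x\notin F$, Sobolev's integral representation gives
$$|D^j(w-P)(x)|\le C\int_{B_x}|x-z|^{r+1-j-N}|D^{r+1}w(z)|\,dz .$$
Together with (2.4) and (2.5), this yields
$$|D^je|\le Cd^{\,r+1-j}M(D^{r+1}w)\quad\text{a.e. on }F^c,\qquad 0\le j\le r+1 .$$
Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. By dominated convergence, $\vartheta(\sigma/\delta)e$ converges in $H^{r+1}(\mathbb R^N)$ as $\delta\to0$. Thus $\|e\|_{H^{r+1}(\mathbb R^N)}\le C\|w\|_{H^{r+1}}$, and $\nabla e=0$ a.e. on $F$.

Put $\tilde w=w+e$. Almost everywhere on $F$ we have $|\nabla\tilde w|\le a$. For $x\notin F$, the ball $B_x$ lies in a ball of radius $2d(x)$ centred on $F$, so (2.5) gives $|\nabla\tilde w(x)|\le Ca$. Fix $a$ so that $\tilde w$ has a $\frac12$-Lipschitz representative.

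Taking $P$ constant in the preceding argument gives
$$|e(x')|\le C\int_{B_{x'}}|x'-z|^{1-N}|\nabla w(z)|\,dz.$$
For $x\in F$, integration in $x'$ gives
$$\langle|e|\rangle_{B(x,\delta)}\le C\delta\langle|\nabla w|\rangle_{B(x,2\delta)}\le C\delta.$$
So the pointwise assertions hold on $F$.

Let $E$ be the projection of $F^c$ to $\mathbb R^n$. We have $|\nabla w|\le\mathcal G_r*\phi$ for some $\phi\ge0$ with $\|\phi\|_2\le C\|w\|_{H^{r+1}}$. Hence $M(\nabla w)\le\mathcal G_r*M\phi$ everywhere. By Cauchy–Schwarz in $t$ and (2.3),
$$a\le C\,\mathcal G_{s-1}*\phi_1\ \text{ on }E,\qquad\text{where }\phi_1(y)=\|M\phi(y,\cdot)\|_{L^2(\mathbb R)} .$$
Therefore $\operatorname{cap}E\le C\|\phi\|_2^2$. ∎

**Lemma 5 (implicit functions).** Let $W\in H^{r+1}(\mathbb R^N)$ satisfy $|\nabla W|\le C$ and $|\partial_tW|\le\frac12$. The unique solution of $h(y)=W(y,h(y))$ is Lipschitz, and $\|h\|_{H^s}\le C\|W\|_{H^{r+1}}$.

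*Proof.* Existence, uniqueness and the Lipschitz bound follow from the contraction principle. The solutions for mollifications of $W$ converge uniformly to $h$, so we may assume that $W$ is smooth.

The map $\Theta(y,t)=(y,t-W(y,t))$ is a diffeomorphism with Jacobian in $[\frac12,\frac32]$. Put $W^*=W\circ\Theta^{-1}$. Then $h=W^*(\cdot,0)$ and
$$(\nabla W^*)\circ\Theta=\frac{\nabla W}{1-\partial_tW}.$$
By induction, for $1\le j\le r$, $(D^j\nabla W^*)\circ\Theta$ is a sum of terms $c(\nabla W)\prod_iD^{j_i}\nabla W$, with $\sum j_i=j$ and $c(\nabla W)$ bounded. By (2.1), $\|W^*\|_{H^{r+1}}\le C\|W\|_{H^{r+1}}$. The trace theorem finishes the proof. ∎

## 3. The main estimate

For $u\in H^m(\mathbb R^N)$ define the seminorm
$$\operatorname{dist}_{\Omega'}(u)=\inf_{v\in V(\Omega')}\|u-v\|_{H^m(\Omega')}.$$
Work in one chart and drop the index $j$. Extend $g$ to a function in $C_c^m(\mathbb R^n)$, and put
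$$\rho=g(y)-t,\qquad f=\chi(g'-g).$$
Fix $\psi_*\in C_c^\infty(U)$ equal to $1$ near $\{y\in\operatorname{supp}\chi,\ |\rho|\le\delta_0\}$.

**Proposition 6.** For every admissible $\Omega'$:

* **(a)** $\operatorname{dist}_{\Omega'}(\psi\rho^k)^2\le C_\psi\,\mathcal N(f)$ for each $\psi\in C_c^m(U')$;
* **(b)** $\mathcal N(f)\le C\operatorname{dist}_{\Omega'}(\psi_*\rho^k)^2$.

Both left-hand sides are bounded, as the choices $v=0$ and $h=0$ show. So in each part we may assume that the right-hand side is small.

### Proof of (a)

**Step 1: a Lipschitz competitor.** Take a small $\kappa>\mathcal N(f)$ and a continuous $h_0$ with $\|h_0\|_{H^s}^2+\operatorname{cap}\{h_0\ne f\}<\kappa$. Let $\theta$ be a cutoff equal to $1$ near $0$. The function
$$w(y,t)=\theta(t)\int h_0(y-tz)\eta(z)\,dz$$
is a continuous extension of $h_0$. By Plancherel, $\|w\|^2_{H^{r+1}}\le C\kappa$.

Apply Lemma 4 and set $h=\tilde w(\cdot,0)$. Then $h=h_0$ outside the exceptional set of the lemma. Thus $h$ is $\frac12$-Lipschitz and
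$$\|h\|_{H^s}^2+\operatorname{cap}E\le C\kappa,\qquad\text{where now }E=\{h\ne f\}.$$
The Lipschitz and $L^2$ bounds give $\|h\|_\infty\le C$. Choose $\zeta$ for $E$ as in (2.2). If $2r>N$, then $E$ is empty and we take $\zeta=0$.

**Step 2: extension into the domain.** Put $\bar g=g+f$ and $O=\{-t_0<t<\bar g(y)\}$, with $t_0$ large and fixed. Then $O\cap U'=\Omega'\cap U'$. Use $S$ with $F$ the graph of $\bar g$ and $\pi(y,t)=y$. On $O$, the distance $d$ is bounded and comparable to $\bar g(y)-t$. Set
$$Y=Sh,\qquad Z=S\zeta,\qquad\Phi=(Y,\nabla Y,Z).$$
We claim that, for $0\le j\le m$,
$$d^{\,j}|D^j\Phi|\le C,\qquad\|d^{(j-r)_+}D^j\Phi\|_{L^2(O)}^2\le C\kappa. \tag{3.1}$$

The first bound is (2.5) with $l=0$ or $l=1$. For the second, let $\phi\in H^{l+1/2}(\mathbb R^n)$. If $j\le l$, then (2.5) gives $|D^jS\phi(x)|\le CM(D^j\phi)(y)$. If $j>l$, then (2.6) and integration in $t$ give
$$\begin{aligned}\int_O|d^{\,j-l-1}D^jS\phi|^2&\le C\int_Od^{-n-2}\int_{|z-y|<d}|D^l\phi(z)-D^l\phi(y)|^2\,dz\,dx\\&\le C\iint\frac{|D^l\phi(z)-D^l\phi(y)|^2}{|z-y|^{n+1}}\,dz\,dy\le C\|\phi\|^2_{H^{l+1/2}}.\end{aligned}$$
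Apply these bounds with $(\phi,l)=(h,r)$ and $(\phi,l)=(\zeta,r-1)$. This proves (3.1).

**Step 3: products.** If $J=\sum_i j_i\le m$, then
$$\Big\|d^{(J-r)_+}\prod_i|D^{j_i}\Phi|\Big\|_{L^2(O)}^2\le C\kappa. \tag{3.2}$$
For $J\le r$ this follows from (2.1) and (3.1).

For $J>r$, discard the bounded factors with $j_i=0$ and put
$$\Lambda=\max_{1\le j\le m}\big(d^{(j-r)_+}|D^j\Phi|\big)^{1/\min(j,r)} .$$
By (3.1) and (2.1), $d\Lambda\le C$ and $\int_O\Lambda^{2r}\le C\kappa$. Moreover $d^{\,j}|D^j\Phi|\le(d\Lambda)^{\min(j,r)}$, and $\sum_i\min(j_i,r)\ge r$. So the function in (3.2) is at most $Cd^{-r}(d\Lambda)^r=C\Lambda^r$. This proves (3.2).

**Step 4: the approximating function.** Put
$$u=\psi\rho^k,\qquad\tilde\rho=\rho+Y,\qquad v=\psi\,\tilde\rho^{\,k}(1-Z).$$
Consider the open set $O_1=\{x\in O:\operatorname{dist}(y,\mathbb R^n\setminus E)>d(x)\}$. There $Z=1$ and $v=0$, so $|D^j(v-u)|\le C|Z|$ for $j\le m$.

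On $O\setminus O_1$ we have $|h(y)-f(y)|\le Cd$, because $h-f$ is Lipschitz and vanishes off $E$. Also $|Y(x)-h(y)|\le Cd$. Hence
$$|\tilde\rho|=|(\bar g-t)+(h-f)+(Y-h)|\le Cd\qquad\text{on }O\setminus O_1. \tag{3.3}$$

For $|\beta|\le m$, the derivative $\partial^\beta v$ is a linear combination of terms
$$\tilde\rho^{\,q}\;\partial^{\beta'}\psi\;\partial^{\beta_0}(1-Z)\prod_{i=1}^{k-q}\partial^{\beta_i}(\rho+Y).$$
Here $0\le q\le k$, $\beta'+\beta_0+\dots+\beta_{k-q}=\beta$, and $|\beta_i|\ge1$ for $i\ge1$; the last product is absent if $q=k$. Multiply out the brackets. On $O\setminus O_1$ there are two kinds of terms.

* A term containing $Z$, or a derivative of $Y$ or $Z$, is bounded by $Cd^q\prod|D^{j_i}\Phi|$, where $\sum j_i\le m-(k-q)=r+q$. So (3.2) applies to it.
* The remaining terms are exactly those of $\partial^\beta u$, with $\rho^q$ replaced by $\tilde\rho^{\,q}$. This replacement causes an error of at most $C|Y|$.

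Consequently $\|v-u\|_{H^m(O)}^2\le C\kappa$.

The same expansion, with (3.3) and the first bound in (3.1), gives $|D^jv|\le Cd^{k-j}$ for $j<k$. These derivatives therefore have zero trace. So $v$, extended by zero outside $U'$, belongs to $V(\Omega')$. Let $\kappa\downarrow\mathcal N(f)$. ∎

### Proof of (b)

Let $v\in V(\Omega')$, with $\kappa=\|v-\psi_*\rho^k\|_{H^m(\Omega')}^2$ small. Put $v_1=(-\partial_t)^{k-1}v/k!\in H^1_0(\Omega')$, and extend it by zero. Let $w$ be the Stein extension from $\Omega'$ of $(-\partial_t)^{k-1}(v-\psi_*\rho^k)/k!$. Then $\|w\|_{H^{r+1}}^2\le C\kappa$. Let $\tilde w$ and $E$ be given by Lemma 4.

Fix $y\in\operatorname{supp}\chi\setminus E$ and let $x=(y,g'(y))$. In $\Omega'$, near $x$, we have $v_1=\rho+w$. Both $\Omega'$ and its complement occupy a fixed proportion of each small ball $B(x,\delta)$. Since $v_1=0$ on the complement, Poincaré's inequality gives
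$$\langle|v_1|\rangle_{B(x,\delta)}\le C\delta\big(1+M(\nabla w)(x)\big)\to0 .$$
Averaging $v_1=\rho+w$ over $B(x,\delta)\cap\Omega'$ now gives $\rho(x)+\tilde w(x)=0$. That is,
$$g'(y)-g(y)=W\big(y,g'(y)-g(y)\big),\qquad\text{where }W(y,t)=\tilde w(y,g(y)+t).$$

Since $r+1\le m$, we have $\|W\|^2_{H^{r+1}}\le C\kappa$. Lemma 5 gives a Lipschitz $h$ with $\|h\|_{H^s}^2\le C\kappa$. By uniqueness, $h=g'-g$ on $\operatorname{supp}\chi\setminus E$. Thus $\chi h=f$ off $E$, and $\mathcal N(f)\le C\kappa$. ∎

## 4. Proof of Theorem 1 and the Corollary

We use a standard variational principle.

**Lemma 7.** Let $q_\varepsilon$ and $q$ be closed quadratic forms on subspaces of $L^2(\mathbb R^N)$, bounded below by $\|\cdot\|_2^2$ and with compactly embedded domains. Let $R_\varepsilon$ and $R$ be the corresponding inverses. Assume:

* **(L)** Every sequence with $q_\varepsilon(u_\varepsilon)$ bounded is precompact in $L^2$. Along any convergent subsequence, the limit $u$ lies in $\operatorname{dom}q$ and $q(u)\le\liminf q_\varepsilon(u_\varepsilon)$.
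* **(U)** Every $u\in\operatorname{dom}q$ is the $L^2$-limit of a sequence with $\limsup q_\varepsilon(u_\varepsilon)\le q(u)$.

Then $\|R_\varepsilon-R\|\to0$.

*Proof.* Let $f_\varepsilon\rightharpoonup f$ in $L^2$. The function $R_\varepsilon f_\varepsilon$ minimizes $q_\varepsilon-2(f_\varepsilon,\cdot)$ and has bounded energy. By (L) and (U), it converges in $L^2$ to the minimizer $Rf$ of $q-2(f,\cdot)$. Since $R$ is compact, $(R_\varepsilon-R)f_\varepsilon\to0$. The same holds along subsequences, and this gives norm convergence. ∎

Put $T(v)=\sum_{l<k}\int_{\partial\Omega}|D^lv|$. Suppose $v\in H^m(\mathbb R^N)$ restricts to an element of $V(\Omega')$. Integration along the vertical segments between the two boundaries gives
$$T(v)\le C\sum_{l\le k}\int_{\Omega\triangle\Omega'}|D^lv|. \tag{4.1}$$

Next, let $\mu(\Omega_\varepsilon)\to0$ and let $w_\varepsilon$ be bounded in $H^m(\Omega_\varepsilon)$. Along a subsequence, the Stein extensions converge weakly in $H^m(\mathbb R^N)$ to some $w$. Then, in $L^2$,
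$$1_{\Omega_\varepsilon}w_\varepsilon\to1_\Omega w,\qquad 1_{\Omega_\varepsilon}D^mw_\varepsilon\rightharpoonup1_\Omega D^mw.$$
Hence
$$Q_{\Omega_\varepsilon}(w_\varepsilon)=Q_\Omega(w)+Q_{\Omega_\varepsilon}(w_\varepsilon-w)+o(1). \tag{4.2}$$
If $T(w_\varepsilon)\to0$, then $w|_\Omega\in V(\Omega)$. By (4.1) and (4.2), condition (L) always holds in the setting of Theorem 1.

*Proof of Theorem 1.* We have $\limsup\operatorname{dist}_{\Omega_\varepsilon}(u)\le\|u\|_{H^m(\Omega)}$. So the set
$$V_0=\{u\in V(\Omega):\operatorname{dist}_{\Omega_\varepsilon}(u)\to0\}$$
is a closed subspace, and it does not depend on how $u$ is extended to $\mathbb R^N$. It contains $C_c^\infty(\Omega)$.

The space $C_c^\infty(\Omega)$ and the functions $\psi\rho_j^k$, $\psi\in C_c^m(U_j')$, span a dense subspace of $V(\Omega)$. To see this, localize, flatten the boundary, and mollify in $y$ only. The traces $a_l=\partial_t^lu(\cdot,0)$ become smooth, and they vanish for $l<k$. Subtracting $\theta(t)\sum_{l=k}^{m-1}a_lt^l/l!$, with $\theta$ a cutoff, leaves an element of $H_0^m$.

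Proposition 6 therefore shows that condition 1 is equivalent to $V_0=V(\Omega)$. This equality implies (U), so 1 implies 2 by Lemma 7. Clearly 2 implies 3 and 4.

Assume 3. Then
$$Q_{\Omega_\varepsilon}(R_{\Omega_\varepsilon}f)=(f,R_{\Omega_\varepsilon}f)\to Q_\Omega(R_\Omega f).$$
By (4.2), $R_\Omega f\in V_0$. The range of $R_\Omega$ is dense in $V(\Omega)$, so 1 holds.

Assume 4. By (L), any subsequence has a further subsequence along which orthonormal eigenfunctions of $\Omega_\varepsilon$ converge to orthonormal functions $u_i\in V(\Omega)$ with $Q_\Omega(u_i)\le\lambda_i(\Omega)$. By induction and the variational principle, $u_i$ is an eigenfunction for $\lambda_i(\Omega)$. So the $u_i$ span a dense subspace of $V(\Omega)$. By (4.2), they lie in the space $V_0$ of this subsequence. Thus $\mathcal D\to0$ along it, and 1 follows. ∎

*Proof of the Corollary.* The quantity $\mathcal D$ involves the operator only through $r$. Sobolev norms and Bessel capacities increase with their order. This gives (a). Part (b) holds because nonempty sets have capacity bounded below when $N<2r$.

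By (a), it suffices to prove (c) for $m=2$, $k=1$. On a Lipschitz polyhedron,
$$\int|D^2v|^2=\int|\Delta v|^2\qquad\text{for all }v\in H^2\cap H^1_0. \tag{4.3}$$
We recall the proof of this known identity. The field $X=\nabla v\in H^1$ is normal on each face. Truncate $|X|$, and cut off near the $(N-2)$-skeleton, which has zero $H^1$-capacity. Then localize, reflect the tangential components oddly and the normal component evenly, and mollify. This approximates $X$ in $H^1$ by smooth fields that are normal on the faces and vanish near the skeleton. For such fields,
$$\int\Big((\operatorname{div}X)^2-\sum_{i,j}\partial_iX_j\,\partial_jX_i\Big)=\int_{\text{faces}}\big((X\cdot\nu)\operatorname{div}X-\nu\cdot(X\cdot\nabla)X\big)=0,$$
and (4.3) follows.

If a sequence of polyhedra were stable, then $V_0=V(\Omega)$, and (4.3) would pass to $\Omega$. However, for $u\in C^2(\overline\Omega)$ vanishing on $\partial\Omega$,
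$$\int_\Omega\big(|\Delta u|^2-|D^2u|^2\big)=\int_{\partial\Omega}\mathcal H\,(\partial_\nu u)^2,$$
where $\mathcal H$ is the sum of the principal curvatures [G, §3.1.1]. Near a point of $\partial\Omega$ farthest from the origin, $\mathcal H>0$. A function $\psi\rho$ supported there gives a contradiction. ∎

## 5. Proof of Theorem 2

Write $\lambda_i=\lambda_i(\Omega)$ and $\lambda_i'=\lambda_i(\Omega')$. All admissible sets contain a fixed ball, so $1\le\lambda_i'\le C_i$. Also $\mathcal D\le C$. We may therefore assume that $\mu$ is small.

We use classical elliptic theory on the fixed smooth domain $\Omega$ [LM, Ch. 2; N, Ch. 4]. Let $\mathcal L$ be the differential operator and $A$ its self-adjoint realization. Then $\operatorname{dom}A^a\subset H^{2ma}(\Omega)$ continuously for $a\in\mathbb N$. For smooth $u$ and $w\in H^m(\Omega)$, Green's formula reads
$$Q_\Omega(u,w)=(\mathcal Lu,w)_\Omega+\sum_{l<m}\int_{\partial\Omega}\mathcal B_lu\;\partial_\nu^lw. \tag{5.1}$$
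Here $\mathcal B_l$ has order $2m-1-l$, and its coefficient of $\partial_\nu^{2m-1-l}$ never vanishes. The boundary conditions of $A$ are $\partial_\nu^lu=0$ for $l<k$ and $\mathcal B_lu=0$ for $k\le l<m$.

Let $u_l$ be orthonormal eigenfunctions of $A$, extended to functions in $C_c^\infty(\mathbb R^N)$.

**Step 1: finitely many eigenfunctions detect $\mathcal D$.** In each chart, $u_l=\psi_l\rho^k$ with $\psi_l$ smooth. A partition of unity and Proposition 6(a) give
$$\operatorname{dist}_{\Omega'}(u_l)^2\le C_l\,\mathcal D. \tag{5.2}$$

The boundary conditions defining $\operatorname{dom}A^a$ have distinct orders, none equal to $k$. Each can be solved for its highest normal derivative. Prescribing normal derivatives successively, we find a smooth $u\in\operatorname{dom}A^a$ with $\partial_\nu^ku=1$ on $\partial\Omega$. For large $a$, its eigenfunction expansion converges in $C^k(\overline\Omega)$. So there is $i_0$ such that the functions $\partial_\nu^ku_l$, $l\le i_0$, have no common zero on $\partial\Omega$. Increase $i_0$ so that $\lambda_{i_0}<\lambda_{i_0+1}$.

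Now $\sum_{l\le i_0}\psi_l^2>0$ on $\partial\Omega\cap U$. Hence
$$\psi_*\rho^k=\sum_{l\le i_0}\phi_lu_l+u_0,$$
with $\phi_l\in C_c^\infty(U)$ and with $u_0$ smooth and zero near $\partial\Omega$. For small $\mu$, $\operatorname{dist}_{\Omega'}(u_0)=0$. Multiplication by $\phi_l$ preserves $V(\Omega')$, so Proposition 6(b) gives
$$\mathcal D\le C\sum_{l\le i_0}\operatorname{dist}_{\Omega'}(u_l)^2. \tag{5.3}$$

**Step 2: an energy comparison.** Fix $p$ with $\lambda_p<\lambda_{p+1}$, and let $\mathcal E=\operatorname{span}(u_1,\dots,u_p)$. Write $|u|=\|u\|_{L^2(\Omega)}$ and $\|w\|=\|w\|_{H^m(\Omega')}$. On $\mathcal E$, the inner products of $L^2(\Omega)$ and $L^2(\Omega')$ differ by $O(\mu)$, and so do $Q_\Omega$ and $Q_{\Omega'}$. Let $P$ be the $L^2(\Omega')$-orthogonal projection onto $\mathcal E$.

For $v\in V(\Omega')$ put $u=Pv$ and $w=v-u$. We claim that, for $0\le\lambda\le\lambda_p$,
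$$c\|w\|^2-C\mu|u|^2\le\big(Q_{\Omega'}(v)-\lambda\|v\|_{L^2(\Omega')}^2\big)-\big(Q_\Omega(u)-\lambda|u|^2\big)\le C\|w\|^2+C\mu|u|^2. \tag{5.4}$$
The middle expression equals
$$O(\mu)|u|^2+2Q_{\Omega'}(u,w)+Q_{\Omega'}(w)-\lambda\|w\|_{L^2(\Omega')}^2 .$$

Extend $w$ by Stein's operator. Since $T(u)=0$, inequality (4.1) applied to $u+w$ gives
$$T(w)\le C\mu|u|+C\mu^{1/2}\|w\|. \tag{5.5}$$
Replacing $\Omega'$ by $\Omega$ changes $Q(u,w)$ by $O(\mu^{1/2}|u|\|w\|)$. On $\Omega$, the function $\mathcal Lu$ agrees with an element of $\mathcal E$, and $w\perp\mathcal E$ in $L^2(\Omega')$. So $(\mathcal Lu,w)_\Omega$ obeys the same bound. Only the boundary terms with $l<k$ survive in (5.1). Thus
$$|Q_{\Omega'}(u,w)|\le C\mu|u|^2+C\mu^{1/2}|u|\|w\| .$$
This proves the upper bound in (5.4). It also proves the lower bound when $\|w\|^2\le\mu|u|^2$.

For the remaining case, fix $\theta\in(\lambda_p/\lambda_{p+1},1)$. By Young's inequality, it suffices to show that for small $\mu$,
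$$\|w\|^2>\mu|u|^2\quad\Longrightarrow\quad\lambda_p\|w\|^2_{L^2(\Omega')}\le\theta\,Q_{\Omega'}(w).$$
Suppose this fails along a sequence with $\mu\to0$, and normalize by $Q_{\Omega'}(w)=1$. By (5.5), $T(w)\to0$. By (4.2), a subsequence has a limit $w_0\in V(\Omega)$, orthogonal to $\mathcal E$ in $L^2(\Omega)$, with $Q_\Omega(w_0)\le1$ and $\lambda_p|w_0|^2\ge\theta$. This contradicts $Q_\Omega(w_0)\ge\lambda_{p+1}|w_0|^2$. So (5.4) holds.

**Step 3: proof of (1.2).** Let $i\le p$, and let $v_1,v_2,\dots$ be orthonormal eigenfunctions of $\Omega'$. Choose an $L^2$-normalized $v\in\operatorname{span}(v_1,\dots,v_i)$ with $Pv\in\operatorname{span}(u_i,\dots,u_p)$. The lower bound in (5.4), with $\lambda=\lambda_i$, gives $\lambda_i'-\lambda_i\ge-C\mu$.

For the upper bound we may assume that $\mathcal D$ is small. By (5.2), there is a linear map $J:\mathcal E\to V(\Omega')$ with $\|Ju-u\|\le C\mathcal D^{1/2}|u|$. Then $PJ=I+O(\mathcal D^{1/2})$ on $\mathcal E$. So $v=J(PJ)^{-1}u$ satisfies $Pv=u$ and $\|v-u\|^2\le C\mathcal D|u|^2$.

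Apply the upper bound in (5.4), with $\lambda=\lambda_i$, for $u\in\operatorname{span}(u_1,\dots,u_i)$. The min–max principle gives $\lambda_i'\le\lambda_i+C(\mu+\mathcal D)$.

**Step 4: proof of (1.3).** Take $p=i_0$. For $i\le p$ write $v_i=\sum_lc_{il}u_l+w_i$ with $Pw_i=0$, and put $\kappa=\sum_{i\le p}\|w_i\|^2$. Since $c_{il}=(v_i,u_l)_{\Omega'}+O(\mu)$, Bessel's inequality gives $\sum_ic_{il}^2\le1+C\mu$. Sum (5.4) over $v_1,\dots,v_p$ with $\lambda=\lambda_p$. As $\lambda_l-\lambda_p\le0$, we get
$$\sum_{i\le p}(\lambda_i'-\lambda_p)\ge\sum_{l\le p}(\lambda_l-\lambda_p)\sum_{i\le p}c_{il}^2+c\kappa-C\mu\ge\sum_{l\le p}(\lambda_l-\lambda_p)+c\kappa-C\mu .$$

It remains to show $\mathcal D\le C\kappa$, and we may assume that $\kappa$ is small. Then $(c_{il})$ is close to an orthogonal matrix. So each $u_l$ is a combination of the $v_i-w_i$ with bounded coefficients. Hence $\operatorname{dist}_{\Omega'}(u_l)^2\le C\kappa$, and (5.3) finishes the proof. ∎

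## 6. Proof of Theorem 3

We verify (L) and (U) of Lemma 7. Fix $\theta\in C_c^\infty(-1,1)$ with $0\le\theta\le1$ and $\theta=1$ near $0$. Write $e_\xi(z)=\exp(2\pi\sqrt{-1}\,\xi\cdot z)$.

Let $u_\varepsilon\in V(\Omega_\varepsilon)$ have bounded energy. Along a subsequence, $u_\varepsilon\rightharpoonup u$ in $H^m(\Omega)$. The one-dimensional Sobolev inequality gives
$$\int_\omega\sup_t|\partial_t^lu_\varepsilon|^2\,dy\le C\qquad(l<m).$$
Hence $\|u_\varepsilon\|_{L^2(\Omega_\varepsilon\setminus\Omega)}\to0$, and $\partial_t^lu_\varepsilon(\cdot,0)\to0$ for $l<k$. So $u_\varepsilon\to u$ in $L^2(\mathbb R^N)$, $u\in V(\Omega)$, and
$$Q_{\Omega_\varepsilon}(u_\varepsilon)\ge Q_\Omega(u)+\int_\Omega|D^m(u_\varepsilon-u)|^2+o(1). \tag{6.1}$$
To prove (L), it remains to show that $u\in V_\alpha$ and, at the critical exponents, to bound the last integral from below.

### 6.1. The constraints for $\alpha\le1$

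Let $G=\{z\in(0,m)^n,\ -1<\tau<b(z)\}$. Suppose a polynomial $P$ of degree less than $m$ vanishes on the top of $G$. For $z\in(0,1)^n$, the polynomial $P(\cdot,b(z))$ vanishes on the grid $z+\{0,\dots,m-1\}^n$, hence identically. Since $b$ takes infinitely many values, $P=0$.

By compactness, $\|U\|_{H^m(G)}\le C\|D^mU\|_{L^2(G)}$ for all $U\in H^m(G)$ that vanish on the top. Apply this and the trace theorem to $U(z,\tau)=u_\varepsilon(y_0+\varepsilon z,\varepsilon^\alpha\tau)$, where $y_0\in m\varepsilon\mathbb Z^n$. Since $\alpha\le1$, we have $|D^mU|\le\varepsilon^{\alpha m}|D^mu_\varepsilon|$. Summing over the cubes contained in $\omega$ gives, for $\omega'\Subset\omega$ and $l<m$,
$$\int_{\omega'}|\partial_t^lu_\varepsilon(y,0)|^2dy\le C\varepsilon^{\alpha(2m-2l-1)}\to0 .$$
Thus $u\in V_\alpha$. No exponent $\alpha\le1$ is critical, so (L) holds in this range.

### 6.2. The constraints for $\alpha>1$

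Fix $\chi\in C_c^\infty(\omega)$ with $0\le\chi\le1$. Put
$$U_\varepsilon=\chi(y)\theta(t)u_\varepsilon,\qquad v=\partial_t^{k-1}U_\varepsilon,\qquad a_i=\partial_t^iv(\cdot,0)/i!\quad(0\le i\le r).$$
By the trace theorem, $a_i$ is bounded in $H^{s-i}(\mathbb R^n)$. Taylor's formula and Cauchy–Schwarz give
$$v(y,t)=\sum_{i=0}^ra_i(y)t^i+\mathcal R(y,t),\qquad\Big\|\sup_{0\le t\le g_\varepsilon}|\mathcal R|\Big\|_{L^2(\mathbb R^n)}\le C\varepsilon^{\alpha s}=o(\varepsilon^s). \tag{6.2}$$

For $\xi\in\mathbb Z^n$, let $\Pi_\xi$ be the Fourier projection in $y$ onto the cube $2\pi\varepsilon^{-1}(\xi+[-\frac12,\frac12)^n)$. Then
$$\|(I-\Pi_0)a_i\|_2\le C\varepsilon^{s-i}. \tag{6.3}$$
Put $A_i=\varepsilon^{i\alpha-s}\Pi_0a_i$ for $1\le i\le r$. We have $v(y,g_\varepsilon(y))=0$ and $\alpha>1$. So (6.2) and (6.3) give the key relation
$$\varepsilon^{-s}a_0+\sum_{i=1}^rA_i(y)\,b(y/\varepsilon)^i\to0\qquad\text{in }L^2(\mathbb R^n). \tag{6.4}$$

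Because $A_i=\Pi_0A_i$,
$$\Pi_\xi\big(A_i\,b(\cdot/\varepsilon)^i\big)=\widehat{b^i}(\xi)\,e_\xi(\cdot/\varepsilon)\,A_i.$$
Apply $I-\Pi_0$ to (6.4), and use (6.3) with $i=0$. This gives
$$\sum_{\xi\ne0}\Big\|\sum_{i=1}^r\widehat{b^i}(\xi)A_i\Big\|_2^2\le C .$$
The functions $b,\dots,b^r$ are linearly independent modulo constants. Hence every $A_i$ is bounded in $L^2$. With (6.3), we obtain
$$\|a_i\|_2\le C\varepsilon^{s-i\alpha}\qquad(1\le i\le r). \tag{6.5}$$
Since $a_i\rightharpoonup\chi\,\partial_t^{k-1+i}u(\cdot,0)/i!$ and $\chi$ is arbitrary, $u\in V_\alpha$. This proves (L) for noncritical $\alpha$.

We also need a bound on the lower traces. By (6.4), $\|a_0\|_2\le C\varepsilon^s$. By (6.2) and (6.5), $\sup_{0\le t\le g_\varepsilon}|v|$ therefore has $L^2$ norm $O(\varepsilon^s)$. Integrating downwards from $t=g_\varepsilon$ gives
$$\|\partial_t^lU_\varepsilon(\cdot,0)\|_2\le C\varepsilon^{s+\alpha(k-1-l)}=o(\varepsilon^{m-l-1/2})\qquad(l<k-1). \tag{6.6}$$

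### 6.3. The lower bound at $\alpha=s/j$

Pass to a subsequence that realizes the lower limit of the energies and along which $A_i\rightharpoonup A_i^0$ in $L^2$. Then
$$A_j^0=\chi\,\partial_t^{k-1+j}u(\cdot,0)/j!,\qquad A_i^0=0\quad(i>j).$$
For $\xi\ne0$ and $\tau<0$ define
$$F_{\varepsilon,\xi}(y,\tau)=\varepsilon^{1/2-m}\,e_{-\xi}(y/\varepsilon)\,(\Pi_\xi U_\varepsilon)(y,\varepsilon\tau).$$
With the unitary Fourier transform in $y$,
$$\int_{t<0}|D^m\Pi_\xi U_\varepsilon|^2=\iint\sum_{l=0}^m\binom ml|2\pi\xi+\varepsilon\zeta|^{2(m-l)}\,|\partial_\tau^l\hat F_{\varepsilon,\xi}(\zeta,\tau)|^2\,d\tau\,d\zeta. \tag{6.7}$$
On the support of $\hat F_{\varepsilon,\xi}$ we have $|2\pi\xi+\varepsilon\zeta|\ge\pi$. So, along a diagonal subsequence, $F_{\varepsilon,\xi}\rightharpoonup F_\xi$ in $L^2(\mathbb R^n;H^m(\mathbb R_-))$ for every $\xi\ne0$. By (6.6) and (6.4),
$$\partial_\tau^lF_\xi(\cdot,0)=0\quad(l<k-1),\qquad\partial_\tau^{k-1}F_\xi(\cdot,0)=-\sum_{i=1}^j\widehat{b^i}(\xi)A_i^0 .$$

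By weak lower semicontinuity, the lower limit of (6.7) is at least
$$\iint\sum_l\binom ml|2\pi\xi|^{2(m-l)}|\partial_\tau^lF_\xi|^2\,d\tau\,dy\ \ge\ \gamma_{m,k}\,|2\pi\xi|^{2s}\Big\|\sum_{i=1}^j\widehat{b^i}(\xi)A_i^0\Big\|_2^2 .$$
The last inequality is the definition of $\gamma_{m,k}$, after rescaling $\tau$ by $|2\pi\xi|$.

Let $U=\chi\theta u$. Derivatives of $u_\varepsilon$ of order less than $m$ converge strongly in $\Omega$, so
$$\int_\Omega|D^m(u_\varepsilon-u)|^2\ge\int_{t<0}|D^m(U_\varepsilon-U)|^2+o(1).$$
The projections $\Pi_\xi$ are mutually orthogonal, and $\Pi_\xi U\to0$ in $H^m$ for $\xi\ne0$. Summing over $\xi$ by Fatou's lemma, we obtain
$$\liminf\int_\Omega|D^m(u_\varepsilon-u)|^2\ge\gamma_{m,k}\int\Big[\sum_{i=1}^jA_i^0(y)\,b^i\Big]^2dy\ge K_j\int_\omega\chi^2\,|\partial_t^{k-1+j}u(y,0)|^2dy .$$
Let $\chi\uparrow1$. With (6.1), this completes the proof of (L).

### 6.4. The upper bound

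By a diagonal argument, it suffices to prove (U) on a dense subset of $V_\alpha$, up to an arbitrarily small error.

**Density.** Let $P_\nu$ be the projection onto the first $\nu$ eigenfunctions of the $H^m(\omega)$ inner product on $V(\omega)\subset L^2(\omega)$, acting in the variable $y$. If $u\in V_\alpha$, then $P_\nu u\in V_\alpha$. Moreover $P_\nu u\to u$ both in $L^2((-1,0);H^m(\omega))$ and in $H^m((-1,0);L^2(\omega))$.

These two norms together control the $H^m(\Omega)$ norm: extend in $y$, extend in $t$, and use Plancherel. So we may assume that the traces $c_i=\partial_t^{k-1+i}u(\cdot,0)$ belong to $V(\omega)$.

Let $\mathcal I=\{1\le i\le r:i\alpha\ge s\}$. Then
$$u=u_0+\theta(t)\sum_{i\in\mathcal I}c_i(y)\frac{t^{k-1+i}}{(k-1+i)!},$$
where $u_0\in V(\Omega)$ and $\partial_t^lu_0(\cdot,0)=0$ for all $l<m$. The zero extension of $u_0$ lies in $V(\Omega_\varepsilon)$. If $\mathcal I$ is empty, we are done. Otherwise $\alpha>1$, and $\delta=\varepsilon^{\alpha-1}\to0$.

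**Correctors.** Fix a competitor $\varphi\in C_c^\infty(\mathbb R)$ in the definition of $\gamma_{m,k}$, with energy $\gamma'$ close to $\gamma_{m,k}$.

For $i\in\mathcal I$, let $p$ be a minimizing polynomial in the definition of $K_i$. Choose its constant term so that $p(b)$ has mean zero. Let $P$ be a polynomial with $P^{(k-1)}=p$. Then
$$P_\varepsilon(t):=\varepsilon^{\alpha(k-1+i)}P(t/\varepsilon^\alpha)\to\frac{t^{k-1+i}}{(k-1+i)!}$$
coefficientwise. Define
$$\Psi_\delta(z,\tau)=\sum_{\xi\ne0}\widehat{p(b)}(\xi)\,e_\xi(z)\,\frac{\varphi(|2\pi\xi|\tau)}{|2\pi\xi|^{k-1}}+\theta(\tau)\sum_{l<k-1}\delta^{k-1-l}P^{(l)}(b(z))\frac{\tau^l}{l!}.$$
This function is smooth, periodic in $z$, and supported in a fixed bounded range of $\tau$. It satisfies
$$\partial_\tau^l\Psi_\delta(z,0)=\delta^{k-1-l}P^{(l)}(b(z))\quad(l<k),\qquad\int_{(0,1)^n\times\mathbb R_-}|D^m\Psi_0|^2=\gamma'\,[p(b)]^2 .$$

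Put
$$\mathcal C_{\varepsilon,i}=\varepsilon^{k-1+i\alpha}\,\Psi_\delta\Big(\frac y\varepsilon,\frac{t-g_\varepsilon(y)}\varepsilon\Big),\qquad f_{\varepsilon,i}=\theta(t)P_\varepsilon(t)-\mathcal C_{\varepsilon,i}.$$
For small $\varepsilon$ and $l<k$, the $l$-th $t$-derivatives of $\theta P_\varepsilon$ and of $\mathcal C_{\varepsilon,i}$ at $t=g_\varepsilon$ both equal $\varepsilon^{\alpha(k-1+i-l)}P^{(l)}(b(y/\varepsilon))$. So all derivatives of $f_{\varepsilon,i}$ of order less than $k$ vanish on the top of $\Omega_\varepsilon$. Also $f_{\varepsilon,i}=0$ near the bottom. Hence
$$u_\varepsilon=u_0+\sum_{i\in\mathcal I}c_i\,f_{\varepsilon,i}\in V(\Omega_\varepsilon),\qquad u_\varepsilon\to u\text{ in }L^2 .$$

**Energy.** We have $\Psi_\delta(z,\tau-\delta b(z))\to\Psi_0(z,\tau)$ in $C^m$. The corrector $c_i\mathcal C_{\varepsilon,i}$ is supported in a layer of thickness $O(\varepsilon)$. In $D^m(c_i\mathcal C_{\varepsilon,i})$, each derivative that falls on $c_i$ gains a factor $\varepsilon$. Periodic averaging therefore gives
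$$\int_{\Omega_\varepsilon}|D^m(c_i\mathcal C_{\varepsilon,i})|^2=\varepsilon^{2(i\alpha-s)}\Big(\gamma'\,[p(b)]^2\int_\omega c_i^2+o(1)\Big).$$
This tends to $0$ if $i\alpha>s$. If $i\alpha=s$, it tends to $(\gamma'/\gamma_{m,k})K_i\int_\omega c_i^2$.

The $m$-th derivatives of the remaining part of $u_\varepsilon$, extended by zero, converge strongly in $L^2$ to $1_\Omega D^mu$. Their cross terms with the correctors tend to zero, because the layers shrink. Thus
$$\limsup Q_{\Omega_\varepsilon}(u_\varepsilon)\le\frac{\gamma'}{\gamma_{m,k}}\,q_\alpha(u).$$
Letting $\gamma'\downarrow\gamma_{m,k}$ proves (U), and Theorem 3 follows from Lemma 7. ∎
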